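\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\UU}{\mathcal U}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathsf K}
\newcommand{\CC}{\mathbb C}
\newcommand{\ddc}{dd^c}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}

\title{On foliations of minimal numerical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
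We construct the transverse foliation of Brunella and McQuillan in any rank and dimension, for foliations whose canonical bundle is big along the leaves and has numerical dimension equal to the rank. In the smooth case we determine when abundance fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{McQ08} and \cite{Bru03}, foliations $\F$ on projective surfaces are classified by two invariants of their canonical bundle $K_\F$, the Kodaira dimension $\kappa$ and the numerical dimension $\nu$. These need not agree. Among foliations with reduced singularities, abundance fails exactly for the Hilbert modular foliations, which have $\nu=1$ and $\kappa=-\infty$. The central step in the proof is the construction of a second foliation. Brunella shows that the curvature of the leafwise Poincar\'e metric is a positive current. In the non-abundant case its square vanishes, and its kernel is a holomorphic foliation generically transverse to $\F$.

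Abundance fails in the same way in every rank $r$. On an irreducible quotient of a product of bounded symmetric domains, the foliation tangent to a factor of dimension $r$ has $\nu=r$ and $\kappa=-\infty$. Its canonical bundle is positive along the leaves, and $r$ is the least numerical dimension that this positivity allows. The higher rank form of the problem solved by Brunella and McQuillan is therefore the following.

\begin{problem}\label{problem}
Let $\F$ be a foliation of rank $r$ on a smooth projective variety. Suppose that $K_\F$ is positive along the leaves and that $\nu(K_\F)=r$.
\begin{enumerate}
\item Is there a foliation of corank $r$, generically transverse to $\F$, along which $K_\F$ is flat?
\item Does abundance hold when the leaves have no locally symmetric factor?
\end{enumerate}
\end{problem}

If $\F$ is induced by a fibration, this is a question about isotriviality, see \cite{Kaw85}. There, a transverse foliation can be obtained from a flat connection on the direct images of a relatively ample line bundle, as in \cite{Cao19} and \cite{FS22}. For transcendental foliations in higher dimension, abundance has been studied in corank one, see \cite{LPT18,DO22} for $\nu=0$ and \cite{Gol21} for threefolds of general type. Touzet \cite{Tou16} settled the analogous question for the conormal bundle of a corank one foliation. We know of no earlier answer to Problem~\ref{problem} for transcendental foliations of arbitrary rank. In that setting there is neither a Poincar\'e metric nor a coherent direct image. Moreover, the kernel of a closed semi-positive form of constant rank is usually not holomorphic \cite{BK77}.

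We express positivity along the leaves as follows. A $\mathbb Q$-line bundle is \emph{$\F$-big} on a dense Zariski open set $U$ if it has a singular metric $e^{-\varphi}$ of semi-positive curvature which, on $U$, is locally bounded and strictly positively curved along $\F$, see Definition~\ref{def_big}. Our first result answers (1) under this hypothesis. It allows a boundary, and the singularities of $\F$ are arbitrary.

\begin{theorem}\label{thm_pair}
Let $\F$ be a foliation of rank $r$ on a smooth projective variety $X$, and let $B$ be a pseudo-effective $\mathbb Q$-divisor, possibly zero. Suppose that $K_\F+B$ is $\F$-big on $U$, with metric $e^{-\varphi}$.

Then $\nu(K_\F+B)\geq r$. If equality holds, there is a foliation $\G$ of corank $r$ on $X$ such that
\begin{enumerate}
\item $T_U=T_\F|_U\oplus T_\G|_U$;
\item $T_\G|_U$ is the kernel of $\ddc\varphi|_U$; and
\item the ratio of any two sections of a multiple of $K_\F+B$ is constant on the leaves of $\G$.
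\end{enumerate}
In particular, abundance fails whenever $\G$ is not algebraically integrable.
\end{theorem}

For smooth foliations we answer both questions. Call a smooth foliation \emph{canonically polarised} if $K_\F$ has a smooth metric whose curvature is positive definite on $T_\F$. No condition is imposed in the other directions.

\begin{theorem}\label{thm_smooth}
Let $\F$ be a canonically polarised smooth foliation of rank $r$ on a smooth projective variety $X$. Then $K_\F$ is nef, $\nu(K_\F)\geq r$, and the following are equivalent:
\begin{enumerate}
\item $\nu(K_\F)=r$;
\item $T_\F$ is a direct summand of $T_X$;
\item the universal cover of $X$ is a product $V\times N$ of complex manifolds, $\pi_1(X)$ acts diagonally, and $\F$ lifts to the foliation with leaves $V\times\{\mathrm{pt}\}$.
\end{enumerate}
When they hold, either $K_\F$ is semi-ample, or $\kappa(K_\F)=-\infty$ and $V$ has a bounded symmetric domain of positive dimension as a factor.
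\end{theorem}

\begin{remark}
The last assertion combines our construction with a structure theorem of Claudon and Touzet \cite{CT23}, which is used nowhere else. We do not prove that assertion for singular foliations. Note also that, on surfaces, \cite{Bru03} needs no boundedness hypothesis, so Theorem~\ref{thm_pair} does not formally contain it.
\end{remark}

Both theorems come from a statement about adjoint bundles.

\begin{theorem}[see Theorem~\ref{thm_main}]
Let $\F$ be a foliation of rank $r$ on a smooth projective variety $X$, and let $L$ be a line bundle which is $\F$-big on $U$, with metric $e^{-\varphi}$. Then either $\nu(K_\F+mL)>r$ for all $m\gg0$, or the kernel of $\ddc\varphi|_U$ is a holomorphic complement to $T_\F|_U$ and extends to a foliation on $X$.
\end{theorem}

In the proof, direct images are replaced by the Hilbert spaces of $L^2$ sections of $K_\F+mL$ on the holonomy covers of the leaves. In \S~\ref{s_bergman} we show that these spaces vary positively. For this we combine Suzuki's holonomy tube, see \cite[\S~2.3]{Bru10}, with the proof by Guan and Zhou \cite{GZ15} of Berndtsson's theorem \cite{Ber06}. In \S~\ref{s_MA} we show that if $\nu(K_\F+mL)=r$, then the reproducing kernels satisfy a first order differential equation, and that this equation forces the null directions to be holomorphic. A related equality case, for a fixed compact Fano fibre, is treated in \cite{Ber15}. In \S~\ref{s_smooth} we apply Tsuji's iteration \cite{Tsu10} along the leaves.

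\section{Preliminaries}

Throughout, $X$ is a connected smooth complex projective variety of dimension $n$ and $\omega$ is a K\"ahler form on $X$. We write $\ddc=i\partial\bar\partial$ and use additive notation for line bundles.

\subsection{Weights and numerical dimension}

A \emph{weight} $\Phi$ on a line bundle is given in each local trivialisation by an upper semi-continuous function with values in $[-\infty,\infty)$, so that $|s|^2e^{-\Phi}$ is well defined. It is \emph{psh} if these functions are plurisubharmonic and not identically $-\infty$. A line bundle is pseudo-effective if and only if it has a psh weight.

We denote by $\langle\,\cdot\,\rangle$ the non-pluripolar product of \cite{BEGZ10}. It is local and multilinear, and it is the Bedford--Taylor product where the potentials are locally bounded. The current $\langle\ddc\chi\rangle$ is the restriction of $\ddc\chi$ to $\{\chi>-\infty\}$.

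Let $M$ be a pseudo-effective $\mathbb Q$-line bundle and let $T_\epsilon$ be a positive current with minimal singularities in $c_1(M)+\epsilon[\omega]$. The \emph{numerical dimension} $\nu(M)$ is the largest $k$ such that
\[
\lim_{\epsilon\to0}\int_X\langle T_\epsilon^k\rangle\wedge\omega^{n-k}>0,
\]
see \cite{BDPP13,BEGZ10}. If $M$ is nef, it is the largest $k$ with $c_1(M)^k\neq0$.

\begin{lemma}\label{lem_nu}
Let $M$ and $M'$ be pseudo-effective $\mathbb Q$-line bundles.
\begin{enumerate}
\item If $k>\nu(M)$, then $\langle(\ddc\chi)^k\rangle=0$ for every psh weight $\chi$ on $M$.
\item $\nu(M)\leq\nu(M+M')$, and $\nu(aM)=\nu(M)$ for $a\in\mathbb Q_{>0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{DDL18}, the mass $\int\langle T^k\rangle\wedge\omega^{n-k}$ of a positive current in a given class is largest when $T$ has minimal singularities. By multilinearity, it does not decrease when a closed positive current is added to $T$, and it is homogeneous in $T$. Both claims follow.
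\end{proof}

\subsection{Foliations}

A foliation $\F$ is a saturated subsheaf $T_\F\subset T_X$ closed under the Lie bracket. We denote its rank by $r$, assume $0<r<n$, and set $q=n-r$ and $K_\F=(\det T_\F)^*$. Let $X^\circ$ be the open set on which $T_\F$ is a subbundle. Its complement has codimension at least two, and $\F$ is \emph{smooth} if $X^\circ=X$. By a leaf we mean a leaf of $\F|_{X^\circ}$.

A \emph{foliated chart} is a product of balls $P\times W\subset\CC^r\times\CC^q$, with coordinates $(z,w)$, on which $\F$ is given by $dw=0$. The sets $P\times\{w\}$ are its \emph{plaques}. Greek indices refer to $z$ and the indices $i,j$ to $w$. We sum over repeated Greek indices, and subscripts on a potential denote derivatives.

The \emph{holonomy cover} of a leaf is the Galois cover defined by the loops with trivial holonomy. Its points may be identified with the germs obtained by continuing the map $w$ analytically along paths in the leaf.

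\begin{definition}\label{def_big}
Let $U\subset X^\circ$ be a dense Zariski open set. A $\mathbb Q$-line bundle $L$ is \emph{$\F$-big on $U$} if it has a psh weight $\varphi$ with the following property. Each point of $U$ lies in a foliated chart on which $\varphi$ is bounded and, for some $\epsilon>0$, the function $\varphi-\epsilon|z|^2$ is psh on every plaque.
\end{definition}

\begin{example}
A line bundle is $\F$-big on some $U$ if the sections of a multiple define a rational map which is immersive along $\F$ at a general point. However, sections are not needed. Let $X$ be a smooth compact irreducible quotient of the $n$-dimensional polydisc, and let $\F$ be tangent to the first $r$ factors. The Poincar\'e metrics make $K_\F$ an $\F$-big line bundle on $X$, with $\nu=r$ and $\kappa=-\infty$.
\end{example}

\subsection{Two \texorpdfstring{$L^2$}{L2} estimates}

For a form $s$ of top degree with values in a line bundle with weight $\Phi$, we write $\|s\|^2=\int|s|^2e^{-\Phi}$. No metric on the manifold is involved. Let $\Delta$ be the unit disc.

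\begin{theorem}[\cite{Blo13,GZ15}]\label{thm_OT}
Let $\mathcal V$ be a Stein manifold, let $\mathcal V\to\Delta$ be a surjective submersion with connected fibres $\mathcal V_t$, and let $M$ be a line bundle on $\mathcal V$ with a psh weight. Then every section $s$ of $K_{\mathcal V_0}+M$ of finite norm extends to a section $S$ of $K_{\mathcal V/\Delta}+M$ with
\[
\frac1\pi\int_\Delta\|S|_{\mathcal V_t}\|^2\,dA(t)\leq\|s\|^2 .
\]
\end{theorem}

The next lemma is the usual construction of peak sections.

\begin{lemma}\label{lem_peak}
There is a constant $\Lambda=\Lambda(r)$ with the following property. Let $V$ be a Stein manifold of dimension $r$ and let $M$ be a line bundle on $V$ with a psh weight $\Phi$. Let $\mathbb B\subset V$ be an open set identified with the unit ball by coordinates $z$. Suppose that, in a trivialisation of $M|_{\mathbb B}$, we have $|\Phi|\leq C_0$ and $\Phi-\Lambda|z|^2$ is psh.

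Consider the Gram matrix of the functionals
\[
s\mapsto s(0),\ \partial_1s(0),\ \dots,\ \partial_rs(0)
\]
on the space of holomorphic $L^2$ sections of $K_V+M$. Its eigenvalues lie in $[C^{-1},C]$, where $C$ depends only on $r$ and $C_0$.
\end{lemma}

\begin{proof}
The upper bound follows from the Cauchy estimates. Fix a cut-off function $0\leq\rho\leq1$ with compact support in $\mathbb B$ and equal to $1$ for $|z|\leq1/2$. Choose $\Lambda$ so that $(r+1)\rho\log|z|^2+(\Lambda-1)|z|^2$ is psh. Then $\Phi'=\Phi+(r+1)\rho\log|z|^2$ is a psh weight on $V$, $\Phi'\leq\Phi$, and $\ddc\Phi'\geq\ddc|z|^2$ on $\mathbb B$.

Let $\ell$ be an affine function of $z$. By the H\"ormander--Demailly estimate \cite[Th\'eor\`eme 5.1]{Dem82}, we can solve $\bar\partial u=\ell\,\bar\partial\rho\wedge dz$ with $\int|u|^2e^{-\Phi'}\leq C|\ell|^2$. Near $0$ the form $u$ is holomorphic, and it vanishes to order at least two. So $\rho\ell\,dz-u$ is a holomorphic section with $1$-jet $\ell$ and norm at most $C|\ell|$. This gives the lower bound.
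\end{proof}

\section{Holonomy tubes and Bergman kernels}\label{s_bergman}

Let $\Phi$ be a weight on a line bundle $M$ on $X$. Fix a foliated chart $P\times W$ and a trivialisation of $M$ on it. For $w\in W$, let $H_w$ be the Hilbert space of holomorphic $L^2$ sections of $K_\F+M$ on the holonomy cover of the leaf containing $P\times\{w\}$. Restricting to a lift of the plaque, we view $H_w$ as a space of functions on $P$. If $(s_k)$ is an orthonormal basis, set
\[
\KK(z,\zeta;w)=\sum_ks_k(z)\overline{s_k(\zeta)},\qquad \BB(\Phi)=\log\KK(z,z;w).
\]
These do not depend on the lift. The kernel $\KK$ is locally bounded, by the mean value inequality on plaques, and $\BB(\Phi)$ transforms like a weight on $(K_\F+M)|_{X^\circ}$.

Let $J=J(\Phi)$ be the Gram matrix of the functionals $s(z),\partial_1s(z),\dots,\partial_rs(z)$ on $H_w$, and write $\psi=\BB(\Phi)$. Where $\psi>-\infty$, the matrix $e^\psi(\psi_{\alpha\bar\beta})$ is the Schur complement of the first entry of $J$. Hence
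\begin{equation}\label{eq_schur}
\det(\psi_{\alpha\bar\beta})=e^{-(r+1)\psi}\det J,\qquad J\geq c\Id\ \Longrightarrow\ (\psi_{\alpha\bar\beta})\geq ce^{-\psi}\Id .
\end{equation}
It is also clear from the definition that
\begin{equation}\label{eq_compare}
|\Phi-\Phi'|\leq C\ \Longrightarrow\ e^{-C}J(\Phi')\leq J(\Phi)\leq e^CJ(\Phi').
\end{equation}

Every point of $X^\circ$ has an affine neighbourhood $Y\subset X^\circ$ with a morphism $p\colon Y\to\CC^r$ such that $dp$ is an isomorphism on $T_\F$. Near that point there is a foliated chart in $Y$ with $z=p$. We call such a chart \emph{adapted}. From now on, every foliated chart is shrunk so as to lie in an adapted one.

\begin{lemma}\label{lem_tube}
Let $P\times W\subset Y$ be an adapted chart. There are a Riemann domain $(z,w)\colon\UU\to\CC^r\times W$ containing $P\times W$, and a holomorphic map $f\colon\UU\to Y$ extending the inclusion of the chart, such that
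\begin{enumerate}
\item for each $w\in W$, the map $f$ makes the fibre $\UU_w$ the holonomy cover of the leaf of $\F|_Y$ containing $P\times\{w\}$; and
\item for each holomorphic map $\Delta\to W$, the manifold $\UU\times_W\Delta$ is Stein. In particular, each $\UU_w$ is Stein.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $Y$ as a closed subvariety of an affine space. Let $\widehat\UU$ be the domain of existence, over $\CC^r\times W$, of the inclusion $P\times W\to Y$, and let $f$ be the continuation of this map. By the Cartan--Thullen--Oka theory, $\widehat\UU$ is Stein. By the identity principle, $f$ takes values in $Y$, $p\circ f=z$, and the vectors $\partial f/\partial z_\alpha$ are tangent to $\F$. Let $\UU_w$ be the connected component of $\widehat\UU_w$ containing $P\times\{w\}$, and let $\UU=\bigcup_w\UU_w$. A path in $\UU_w$ can be pushed to the neighbouring fibres, so $\UU$ is open in $\widehat\UU$.

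The map $f$ sends $\UU_w$ to a leaf of $\F|_Y$ by a local biholomorphism. Along any path in this leaf starting on the plaque, $w$ continues as a submersion defining $\F$. Thus $(p,w)$ remains a coordinate system, and the germs of its inverse lift the path to $\UU_w$. Every point of $\UU_w$ is the end of such a lift. Two lifts have the same end exactly when they give the same germ of $w$. This proves (1).

Consider an open subset of $\widehat\UU$ mapped isomorphically onto a product of balls $P'\times W'$. Since $P'$ is connected, this subset meets $\UU$ in $P'\times W''$ for some open $W''\subset W'$. After base change to $\Delta$ we get the product of $P'$ with an open subset of $\CC$, which is Stein. So $\UU\times_W\Delta$ is a locally Stein open subset of $\widehat\UU\times_W\Delta$. The latter is Stein, being a closed submanifold of $\widehat\UU\times\Delta$. By \cite{DG60}, a locally Stein open subset of a Stein manifold is Stein. This proves (2).
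\end{proof}

Holomorphic $L^2$ forms of top degree extend across proper analytic subsets. Hence $H_w$ is also the space of holomorphic $L^2$ sections on $\UU_w$.

\begin{proposition}\label{prop_psh}
Let $\Phi$ be a psh weight and let $P\times W$ be a foliated chart. Let $w(\tau)\in W$, $z_k(\tau)\in P$ and $\lambda_k(\tau)\in\CC$ depend holomorphically on a point $\tau$ of a connected complex manifold, where $k$ runs over a finite set. Given multi-indices $I_k$, define a functional on $H_{w(\tau)}$ by
\[
\xi_\tau(s)=\sum_k\lambda_k(\tau)\,(\partial^{I_k}s)(z_k(\tau)).
\]
Then $\log\|\xi_\tau\|^2$ is psh or identically $-\infty$.
\end{proposition}

\begin{proof}
Families of this form are preserved by a change of foliated coordinates. So we may assume that the chart is adapted, and use Lemma~\ref{lem_tube}.

We first check upper semi-continuity. Let $\tau_l\to\tau$, and choose $s_l\in H_{w(\tau_l)}$ with $\|s_l\|\leq1$ and $|\xi_{\tau_l}(s_l)|=\|\xi_{\tau_l}\|$. In each product chart of $\UU$ the $s_l$ are locally uniformly bounded. A diagonal subsequence therefore converges to a holomorphic section $s$ on $\UU_{w(\tau)}$. As $e^{-\Phi}$ is lower semi-continuous, Fatou's lemma gives $\|s\|\leq1$. Along this subsequence, $\|\xi_{\tau_l}\|\to|\xi_\tau(s)|\leq\|\xi_\tau\|$, as required.

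It remains to prove the mean value inequality on holomorphic discs. So let $\tau$ range over a neighbourhood of $\overline\Delta$. We may assume $\xi_0\neq0$. Choose $s\in H_{w(0)}$ of norm one with $|\xi_0(s)|=\|\xi_0\|$. Let $S=(S_\tau)$ be its extension to $\UU\times_W\Delta$ given by Theorem~\ref{thm_OT}. The function $h(\tau)=\xi_\tau(S_\tau)$ is holomorphic, and for almost all $\tau$
\[
\log\|\xi_\tau\|^2\geq\log|h(\tau)|^2-\log\|S_\tau\|^2 .
\]
The average of $\log|h|^2$ over $\Delta$ is at least $\log\|\xi_0\|^2$. The average of $\log\|S_\tau\|^2$ is at most $0$, by Jensen's inequality. The claim follows.
\end{proof}

\begin{corollary}\label{cor_psh}
Let $\Phi$ be a psh weight on $M$ and suppose that $\det J(\Phi)>0$ at some point. Then $\BB(\Phi)$ extends to a psh weight on $K_\F+M$ over $X$. In every foliated chart, $\log\det J(\Phi)$ is psh and not identically $-\infty$.
\end{corollary}

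\begin{proof}
By Proposition~\ref{prop_psh}, $\BB(\Phi)$ is psh on $X^\circ$. It extends to $X$ because $X\setminus X^\circ$ has codimension at least two.

The same proposition shows that $\log|u|^2_J$ is psh for every local holomorphic map $u$ to $\CC^{r+1}$. As in \cite{BP08}, convolve $J$ with a radial kernel of radius $\delta$ and add $\delta\Id$. The resulting smooth metrics have the same property. They are thus Griffiths semi-negative, so the logarithms of their determinants are psh. They decrease to $J$ as $\delta\to0$, so $\log\det J$ is psh or identically $-\infty$. A change of chart multiplies $\det J$ by a nowhere vanishing function. Since $X^\circ$ is connected, the second possibility does not occur.
\end{proof}

\section{On the Monge--Amp\`ere foliation}\label{s_MA}

\subsection{The local statement}

The kernel $\KK$ is not known to be even continuous in $w$. The next proposition shows that the homogeneous Monge--Amp\`ere equation nevertheless makes its null directions holomorphic.

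\begin{proposition}\label{prop_local}
Let $\Phi$ be a psh weight and set $\psi=\BB(\Phi)$. Let $P\times W$ be a foliated chart on which $J(\Phi)\geq c_0\Id$ for some $c_0>0$, and suppose that $(\ddc\psi)^{r+1}=0$ on $P\times W$.

Then $\ddc\psi$ is a smooth form of rank $r$ on $P\times W$, and its kernel is spanned by commuting holomorphic vector fields
\[
v_i=\frac{\partial}{\partial w_i}+a_i^\alpha\frac{\partial}{\partial z_\alpha},\qquad 1\leq i\leq q .
\]
\end{proposition}

\begin{proof}
The function $\psi$ is locally bounded. By \eqref{eq_schur}, the matrix $g=(\psi_{\alpha\bar\beta})$ is locally bounded below by a positive constant. All the estimates below are local.

\medskip
{\bf Step 1.} We establish some regularity in $w$.

Consider functions $u(x,w)$ of $w$ and of auxiliary variables $x$. Say that $u$ is \emph{admissible} if it is smooth in $x$, and each $x$-derivative of $u$, of any order $\geq0$, is locally bounded and has a weak $w$-gradient in $L^2_\loc(W;C^0_\loc)$. Admissibility is preserved by composition with smooth functions and by restriction of $x$ to an affine subspace.

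We claim that $\KK$ is admissible, with $x=(z,\zeta)$. The squared norm of the functional $s\mapsto s(z)+\lambda s(\zeta)$ is
\begin{equation}\label{eq_Q}
Q=\KK(z,z;w)+2\operatorname{Re}\bigl(\bar\lambda\,\KK(z,\zeta;w)\bigr)+|\lambda|^2\KK(\zeta,\zeta;w).
\end{equation}
By Proposition~\ref{prop_psh}, $\log Q$ is psh in $(z,\zeta,\lambda,w)$. For fixed $\lambda$, the function $Q$ is thus locally bounded and psh, so it lies in $W^{1,2}_\loc$. Taking $\lambda=0,1,\sqrt{-1}$ gives $\KK\in W^{1,2}_\loc$. Now $\KK$ is harmonic in $x$, so it equals its convolution in $x$ with a small radial kernel. This bounds all $x$-derivatives of $\KK$ and of $\nabla_w\KK$ by their local $L^2$ norms in $x$, and proves the claim. In particular, $\psi$ is admissible.

Write $u^\delta$ for the convolution of $u$, in $w$ only, with a radial kernel of radius $\delta$. If $u$ is admissible, then $u^\delta$ is smooth. As $\delta\to0$, its $x$-derivatives converge boundedly almost everywhere, and their $w$-gradients converge in $L^2_\loc$. If $u$ is psh, then the $u^\delta$ are psh and decrease to $u$.

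\medskip
{\bf Step 2.} We rewrite the Monge--Amp\`ere equation.

Define $a_i^\alpha\in L^2_\loc$, and hence $v_i$, by
\begin{equation}\label{eq_a}
\psi_{i\bar\beta}+a_i^\alpha\psi_{\alpha\bar\beta}=0 .
\end{equation}
Define $g^\delta$, $a_i^{\delta,\alpha}$ and $v_i^\delta$ by the same formulas with $\psi^\delta$ in place of $\psi$. By Step 1, $a^\delta\to a$ in $L^2_\loc$, together with all derivatives in $z$ and $\bar z$. Set
\begin{equation}\label{eq_c}
c^\delta_{i\bar\jmath}=\psi^\delta_{i\bar\jmath}+a_i^{\delta,\alpha}\psi^\delta_{\alpha\bar\jmath}.
\end{equation}
This is the Levi form of $\psi^\delta$ evaluated on $v_i^\delta$ and $v_j^\delta$, so it is a semi-positive Hermitian matrix. Up to a positive constant,
\[
(\ddc\psi^\delta)^{r+1}\wedge(\ddc|w|^2)^{q-1}=\det g^\delta\cdot\sum_ic^\delta_{i\bar\imath}\;dV .
\]
The left side tends weakly to zero, by continuity of the Monge--Amp\`ere operator along decreasing sequences of locally bounded psh functions \cite{BT82}. As $g^\delta$ is bounded below, we obtain
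\begin{equation}\label{eq_czero}
c^\delta_{i\bar\jmath}\longrightarrow0\quad\text{in }L^1_\loc .
\end{equation}

\medskip
{\bf Step 3.} We show that $a_i^\alpha$ is holomorphic in $z$.

Fix $\zeta\in P$ and let $u(z,\lambda,w)=\log Q$, with $Q$ as in \eqref{eq_Q}. Near $\lambda=0$ this function is psh and admissible. At $\lambda=0$ we have
\[
u=\psi,\qquad u_{\bar\lambda}=F,\quad\text{where } F=e^{-\psi}\,\KK(z,\zeta;w).
\]
Apply the Cauchy--Schwarz inequality to the Levi form of $u^\delta$ at $\lambda=0$, and to the vectors $v_i^\delta$ and $\partial/\partial\lambda$. This gives
\[
|v_i^\delta F^\delta|^2\leq c^\delta_{i\bar\imath}\;u^\delta_{\lambda\bar\lambda}\leq C\,c^\delta_{i\bar\imath}.
\]
By Step 1, $v_i^\delta F^\delta\to v_iF$ in $L^2_\loc$. So $v_iF=0$ almost everywhere, by \eqref{eq_czero}. With $\mu_i=v_i\psi$, which does not depend on $\zeta$, this reads
\begin{equation}\label{eq_transport}
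a_i^\alpha\,\frac{\partial\KK}{\partial z_\alpha}(z,\zeta;w)-\mu_i\,\KK(z,\zeta;w)=-\frac{\partial\KK}{\partial w_i}(z,\zeta;w).
\end{equation}
For almost every $w$, both sides are continuous in $(z,\zeta)$ and the right side is holomorphic in $z$. Letting $\zeta$ run over a countable dense set, we see that for almost every $w$ the identity holds for all $z$ and $\zeta$.

Fix such a $w$ and a point $z_0\in P$. The functions $\KK(\cdot,\zeta;w)$ span a dense subspace of $H_w$, and $J>0$. So there are $\zeta_0,\dots,\zeta_r$ for which these functions have linearly independent $1$-jets at $z_0$. For these values of $\zeta$, \eqref{eq_transport} is a system of $r+1$ linear equations for $(a_i^1,\dots,a_i^r,\mu_i)$. Its coefficients and its right side are holomorphic in $z$, and its matrix is invertible near $z_0$. Hence $\partial_{\bar\beta}a_i^\alpha=0$.

\medskip
{\bf Step 4.} We show that $a_i^\alpha$ is holomorphic in $w$.

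Differentiate \eqref{eq_a} for $\psi^\delta$ with respect to $\bar w_j$, and \eqref{eq_c} with respect to $\bar z_\beta$. On subtracting, the third derivatives cancel, and we get
\[
(\partial_{\bar\jmath}a_i^{\delta,\alpha})\,\psi^\delta_{\alpha\bar\beta}=(\partial_{\bar\beta}a_i^{\delta,\gamma})\,\psi^\delta_{\gamma\bar\jmath}-\partial_{\bar\beta}c^\delta_{i\bar\jmath}.
\]
Let $(g_\delta^{\bar\beta\alpha})$ be the inverse of $g^\delta$. Then
\[
\partial_{\bar\jmath}a_i^{\delta,\alpha}=g_\delta^{\bar\beta\alpha}(\partial_{\bar\beta}a_i^{\delta,\gamma})\,\psi^\delta_{\gamma\bar\jmath}-\partial_{\bar\beta}\bigl(g_\delta^{\bar\beta\alpha}c^\delta_{i\bar\jmath}\bigr)+(\partial_{\bar\beta}g_\delta^{\bar\beta\alpha})\,c^\delta_{i\bar\jmath}.
\]
The functions $g_\delta^{\bar\beta\alpha}$ and $\partial_{\bar\beta}g_\delta^{\bar\beta\alpha}$ are uniformly bounded. By Steps 2 and 3, $\partial_{\bar\beta}a_i^{\delta,\gamma}\to0$ in $L^2_\loc$, while $\psi^\delta_{\gamma\bar\jmath}$ is bounded in $L^2_\loc$. So the first term tends to zero in $L^1_\loc$. The other two tend to zero as distributions, by \eqref{eq_czero}. Therefore $\bar\partial a_i^\alpha=0$ as a distribution, and $v_i$ is holomorphic.

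\medskip
{\bf Step 5.} We conclude.

We have $\iota_{v_i^\delta}\partial\bar\partial\psi^\delta=\sum_jc^\delta_{i\bar\jmath}\,d\bar w_j$. The products on the left have both factors converging in $L^2_\loc$, so in the limit $\iota_{v_i}\ddc\psi=0$. Equivalently, $v_i\psi$ is holomorphic. Then $[v_i,v_j]\psi$ is holomorphic as well. The field $[v_i,v_j]$ is tangent to the plaques and $g>0$, so $[v_i,v_j]=0$.

Choose local foliated coordinates $(z',w)$ in which $v_i=\partial/\partial w_i$. The real closed current $\ddc\psi$ involves only $dz'$ and $d\bar z'$, so its coefficients do not depend on $w$. These coefficients form the Hessian of $\psi$ along the plaques, which is smooth in $z'$ and positive definite.
\end{proof}

\subsection{Singular foliations}

\begin{theorem}\label{thm_main}
Let $\F$ be a foliation of rank $r$ on $X$, and let $L$ be a line bundle which is $\F$-big on $U$, with weight $\varphi$. Then for $m\gg0$ the line bundle $K_\F+mL$ is pseudo-effective, and its numerical dimension is independent of $m$ and at least $r$.

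If it equals $r$, there is a foliation $\G$ of corank $r$ on $X$ with the following properties.
\begin{enumerate}
\item $T_U=T_\F|_U\oplus T_\G|_U$.
\item A local holomorphic vector field $v$ on $U$ is tangent to $\G$ if and only if $\iota_v\ddc\varphi=0$.
\item Let $M$ be a line bundle such that $k(K_\F+lL)-M$ is pseudo-effective for some integers $k,l>0$, and let $\chi$ be a psh weight on $M$. Then $\iota_v\langle\ddc\chi\rangle=0$ on $U$ for every local section $v$ of $T_\G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\psi_m=\BB(m\varphi)$.

\medskip
{\bf Step 1.} We prove the first assertion.

Let $y\in U$, and take a chart around $y$ as in Definition~\ref{def_big}. Choose $\varrho>0$ so that, for all $(z,w)$ near $y$, the ball of radius $\varrho$ about $z$ lies in $P$. If $m\epsilon\varrho^2\geq\Lambda$, then after rescaling Lemma~\ref{lem_peak} applies to these balls, inside the Stein fibres of Lemma~\ref{lem_tube}. We obtain a neighbourhood $\Omega_y\subset U$ of $y$ and an integer $m_y$ such that
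\begin{equation}\label{eq_good}
J(m\varphi)\geq c_{y,m}\Id\ \text{ on }\Omega_y\ \text{ for all }m\geq m_y,\quad\text{with }c_{y,m}>0 .
\end{equation}
By Corollary~\ref{cor_psh}, $\psi_m$ is then a psh weight on $K_\F+mL$. By \eqref{eq_schur}, it is locally bounded on $\Omega_y$ and $(\ddc\psi_m)^r\neq0$ there. So $\nu(K_\F+mL)\geq r$ by Lemma~\ref{lem_nu}. The same lemma shows that $\nu(K_\F+mL)$ is non-decreasing in $m$, hence eventually constant.

From now on we assume that this constant is $r$.

\medskip
{\bf Step 2.} We construct $\G$ on $U$.

Let $m\geq m_y$. By Lemma~\ref{lem_nu}, $(\ddc\psi_m)^{r+1}=0$ on $\Omega_y$. By Proposition~\ref{prop_local}, the kernel of $\ddc\psi_m$ is a smooth holomorphic foliation $\G_{y,m}$ on $\Omega_y$, complementary to $\F$.

Let $M$ and $\chi$ be as in (3). If $m'\geq\max(m,l)$, then
\[
(k+1)(K_\F+m'L)-(K_\F+mL+M)
\]
is pseudo-effective. Lemma~\ref{lem_nu} gives $\langle(\ddc\psi_m+\ddc\chi)^{r+1}\rangle=0$. By multilinearity,
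\[
(\ddc\psi_m)^r\wedge\langle\ddc\chi\rangle=0\quad\text{on }\Omega_y .
\]
Take local coordinates $(z',w)$ in which $\G_{y,m}$ is given by $dz'=0$. Then $(\ddc\psi_m)^r$ is a volume form in $z'$, so the coefficients of $dw_i\wedge d\bar w_i$ in $\langle\ddc\chi\rangle$ vanish. By positivity, so do all coefficients involving some $dw_i$ or $d\bar w_i$. This is (3) for $\G_{y,m}$.

We may take $M=L$ and $\chi=\varphi$. As $\varphi$ is locally bounded on $U$, the fields tangent to $\G_{y,m}$ annihilate $\ddc\varphi$. No non-zero field $v$ tangent to $\F$ does so, since the Levi form of $\varphi$ on $v$ is at least $\epsilon|v|^2$. Hence $\G_{y,m}$ is characterised by (2). It is therefore independent of $y$ and $m$, and these foliations glue to a foliation $\G$ on $U$ satisfying (1)--(3).

\medskip
{\bf Step 3.} We extend $\G$ to $X$.

Fix $m$ such that \eqref{eq_good} holds for some $y$, and write $\psi=\psi_m$ and $J=J(m\varphi)$. Let $\Omega$ be a foliated chart around a point of $X^\circ\setminus U$, which we shrink as needed. On $\Omega\cap U$, the foliation $\G$ is spanned by fields $\partial/\partial w_i+a_i^\alpha\,\partial/\partial z_\alpha$ with $a_i^\alpha$ holomorphic. We show that the $a_i^\alpha$ are meromorphic on $\Omega$.

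Let $g_{\alpha\bar\beta},b_{i\bar\beta}\in L^1(\Omega)$ be the densities of the absolutely continuous parts of the measures $\psi_{\alpha\bar\beta}$ and $\psi_{i\bar\beta}$. Property (3) for $\chi=\psi$ gives
\[
b_{i\bar\beta}+a_i^\alpha g_{\alpha\bar\beta}=0\quad\text{almost everywhere}.
\]
Where $\psi>-\infty$, the function $\psi$ is smooth along the plaque. So $g$ is almost everywhere the pointwise Hessian of $\psi$ along the plaques. As $\psi$ is bounded above, \eqref{eq_schur} and Cramer's rule give
\[
|a|\leq C\,|b|\,|g|^{r-1}(\det J)^{-1}\quad\text{almost everywhere}.
\]
By Corollary~\ref{cor_psh}, $\log\det J$ is psh and not identically $-\infty$. Hence a small negative power of $\det J$ is locally integrable. By H\"older's inequality, $|a|^\sigma\in L^1(\Omega)$ for some $\sigma>0$.

Let $h\neq0$ be a holomorphic function on $\Omega$ vanishing on $\Omega\setminus U$. The mean value inequality for $|a|^\sigma$ gives, locally on $\Omega$,
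\[
|a|^\sigma\leq C\operatorname{dist}(\,\cdot\,,\Omega\setminus U)^{-2n}\leq C'|h|^{-2n}.
\]
So the product of $a$ with a large power of $h$ is locally bounded, and extends holomorphically to $\Omega$.

Thus the projection onto $T_\F$ along $T_\G$ is a meromorphic endomorphism of $T_{X^\circ}$. By Levi's extension theorem it is meromorphic on $X$, hence rational. Its kernel defines the required foliation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_pair}]
Choose $k>0$ such that $L=k(K_\F+B)$ is Cartier. For $m\gg0$, Theorem~\ref{thm_main} and Lemma~\ref{lem_nu} give
\[
r\leq\nu(K_\F+mL)\leq\nu(K_\F+B+mL)=\nu(K_\F+B).
\]
If $\nu(K_\F+B)=r$, Theorem~\ref{thm_main} provides $\G$ satisfying (1) and (2).

Let $s_0\neq0$ and $s_1$ be sections of a multiple of $K_\F+B$, and set $F=s_1/s_0$. The weight $\chi=\log(|s_0|^2+|s_1|^2)$ has curvature $(1+|F|^2)^{-2}\,i\,dF\wedge d\bar F$ on $\{s_0\neq0\}$. By Theorem~\ref{thm_main}(3), $dF$ vanishes on $T_\G$. Finally, if $\kappa(K_\F+B)=r$, then $\G$ has $r$ algebraically independent rational first integrals, so it is algebraically integrable.
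\end{proof}

\begin{remark}
In Theorem~\ref{thm_main} it is not enough to assume $\nu(L)=r$. Let $\F$ be induced by a non-isotrivial abelian scheme over a projective curve, and let $L$ be symmetric, relatively ample and trivial on the zero section. The Betti form in $c_1(L)$ is semi-positive of rank $r$ and positive on the fibres \cite{Mok91}. Its kernel is not holomorphic, since the Kodaira--Spencer map is non-zero.
\end{remark}

\section{Smooth foliations}\label{s_smooth}

In this section $\F$ is smooth and canonically polarised. We fix a smooth weight $\theta$ on $K_\F$ such that $\ddc\theta$ is positive definite on $T_\F$.

\begin{proposition}\label{prop_bounded}
The line bundle $K_\F$ is $\F$-big on $X$. In particular, it is nef.
\end{proposition}

\begin{proof}
Choose finitely many foliated charts and compact subsets of them which cover $X$. We may assume that $\theta$ is smooth up to the boundary of each chart, and that $\theta-\epsilon|z|^2$ is psh on all plaques, for a fixed $\epsilon>0$. Bounds on $J$ refer to these compact subsets.

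\medskip
{\bf Step 1.} We estimate the Bergman kernels of smooth weights.

Let $\vartheta$ be a smooth psh weight on a line bundle $A$, and set $\Phi_k=k\theta+\vartheta$. We claim that there are $k_0$, independent of $(A,\vartheta)$, and $C$, independent of $k$, such that for $k\geq k_0$
\begin{equation}\label{eq_tian}
|\BB(\Phi_k)-\Phi_{k+1}-r\log k|\leq C,\qquad J(\Phi_k)\geq c_k\Id\ \text{ with }c_k>0 .
\end{equation}

Set $\varrho=(\Lambda/\epsilon k)^{1/2}$. Choose $k_0$ so that, for $k\geq k_0$ and $(z_0,w)$ in one of the compact subsets, the ball $|z-z_0|<\varrho$ lies in the plaque. Multiplying the frame by the exponential of an affine function of $z$, we can subtract from $\Phi_k(\cdot,w)$ its first order Taylor polynomial at $z_0$. On the ball, the new weight is $O(k\varrho^2)$, so it is bounded independently of $k$. The weight $\Phi_k$ is psh along the leaves. Hence Lemma~\ref{lem_peak} applies, in the coordinates $(z-z_0)/\varrho$, on the Stein fibres of Lemma~\ref{lem_tube}.

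Returning to the original frame and coordinates, we get the bound on $J$. We also find that $\KK(z_0,z_0;w)$ lies between two fixed positive multiples of $\varrho^{-2r}e^{\Phi_k(z_0,w)}$. As $\theta$ is bounded in the charts, this proves \eqref{eq_tian}.

\medskip
{\bf Step 2.} We construct a bounded psh weight on $K_\F$.

Take $A$ ample and $\vartheta$ so positive that $\Phi_{k_0}$ is psh. Define weights $\chi_k$ on $kK_\F+A$ by
\[
\chi_{k_0}=\Phi_{k_0},\qquad\chi_{k+1}=\BB(\chi_k)-r\log k .
\]
By induction, \eqref{eq_compare} and \eqref{eq_tian} give $|\chi_k-\Phi_k|\leq C(k-k_0)$, and Corollary~\ref{cor_psh} shows that each $\chi_k$ is psh. The functions $u_k=(\chi_k-\Phi_k)/k$ are uniformly bounded, and $\ddc(\theta+u_k)\geq-\ddc\vartheta/k$. So a subsequence converges in $L^1$ to a bounded function $u$ such that $\theta+u$ is psh. Restricting this weight to curves shows that $K_\F$ is nef.

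\medskip
{\bf Step 3.} We make the weight strictly psh along the leaves.

Let $\Phi=k_0(\theta+u)$. By \eqref{eq_compare}, and by \eqref{eq_tian} with $A$ trivial and $\vartheta=0$, the matrix $J(\Phi)$ is bounded below by a positive constant. By Corollary~\ref{cor_psh} and \eqref{eq_schur}, the weight $\BB(\Phi)/(k_0+1)$ on $K_\F$ satisfies Definition~\ref{def_big} with $U=X$.
\end{proof}

We recall three results about a smooth foliation $\G$ on a compact manifold. A form is \emph{basic} if it is locally pulled back from the space of leaves. A transversely K\"ahler foliation is \emph{homologically orientable} if its basic cohomology is non-zero in top degree.

\begin{enumerate}
\item[(a)] If $\G$ has a bundle-like Riemannian metric and its orthogonal complement is integrable, then the universal cover is diffeomorphic to a product, and the two foliations lift to the two factors \cite{BH83}.
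\item[(b)] Let $\G$ be homologically orientable with transverse K\"ahler form $\eta$, and let $h$ be a smooth real basic function. Then $\Ric(\eta)+\ddc h$ is the Ricci form of a transverse K\"ahler metric \cite{EK90}.
\item[(c)] Let $\G$ be homologically orientable and transversely K\"ahler, with negative Ricci form. Then the leaf space of its lift to the universal cover is a K\"ahler product $V'\times D$, where $D$ is a bounded symmetric domain, possibly a point. The fundamental group acts diagonally, and its image in the isometry group of $V'$ is discrete and cocompact. The closures of the leaves of $\G$ correspond to the slices $\{\mathrm{pt}\}\times D$ \cite{CT23}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm_smooth}]
By Proposition~\ref{prop_bounded}, $K_\F$ is nef and $\F$-big on $X$, with some weight $\varphi$. So $\nu(K_\F)\geq r$ by Theorem~\ref{thm_pair}.

Clearly (3) implies (2). If (2) holds, then $c_1(K_\F)$ comes from $H^1(X,T_\F^*)$, by \cite[Lemma 3.1]{Bea00}. As $\bigwedge^{r+1}T_\F^*=0$, we get $c_1(K_\F)^{r+1}=0$, which gives (1).

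Assume (1). Theorem~\ref{thm_main}, with $L=K_\F$ and $U=X$, gives a smooth foliation $\G$ with $T_X=T_\F\oplus T_\G$. Cover $X$ by finitely many of the sets $\Omega_y$ in \eqref{eq_good}, and take $m$ larger than the corresponding $m_y$. By Proposition~\ref{prop_local}, $\eta=\ddc\psi_m$ is a smooth closed semi-positive form on $X$ with kernel $T_\G$. It is thus a transverse K\"ahler form for $\G$.

A metric which makes $T_\F$ and $T_\G$ orthogonal and agrees with $\eta$ on $T_\F$ is bundle-like for $\G$. By (a), the universal cover is diffeomorphic to $V\times N$, where $V$ and $N$ are the leaf spaces of the lifts of $\G$ and $\F$. Both foliations are holomorphic, so $V$ and $N$ are complex manifolds and the diffeomorphism is biholomorphic. Deck transformations preserve both foliations, so they act diagonally. This proves (3).

We turn to the last assertion. The complement of $T_\F$ in (3) is necessarily $T_\G$. Indeed, let $E$ be any complement. The class $[\eta]$ comes from $H^1(X,(T_X/E)^*)$, so $\eta|_E$ is $\bar\partial$-exact as an $E^*$-valued $(0,1)$-form. Since $[\eta]^r$ comes from $H^r(X,\det(T_X/E)^*)$, this is the splitting that computes $c_1(K_\F)^r$. For the assertion about $V$, however, we need only observe that in any decomposition as in (3), $V$ is the universal cover of a leaf of $\F$. We may therefore work with the decomposition just constructed.

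We use the following remark. Let $h$ be a smooth real function on $X$ which is psh along the leaves of $\G$. By Stokes' theorem,
\[
\int_Xe^h\,(\ddc h+i\,\partial h\wedge\bar\partial h)\wedge\eta^r\wedge\omega^{q-1}=0 .
\]
Both terms of the integrand are non-negative. So $\partial h$ vanishes on $T_\G$, that is, $h$ is basic.

Both $\log\det(\eta|_{T_\F})$ and $\psi_m/(m+1)$ are smooth weights on $K_\F$. Their difference $h$ satisfies
\[
\Ric(\eta)+\ddc h=-\frac{\eta}{m+1}.
\]
Thus $h$ is pluriharmonic along $\G$, and so it is basic. The foliation $\G$ is homologically orientable, because $\int_X\eta^r\wedge\omega^q>0$. By (b), it has a transverse K\"ahler form $\eta'$ with $\Ric(\eta')=-\eta/(m+1)$. By (c), we can write $V=V'\times D$.

{\bf Case (1):} $D$ is a point. Then the image $\Gamma$ of $\pi_1(X)$ acts properly discontinuously and cocompactly on $V$, and $\eta'$ gives $K_V$ an invariant metric of positive curvature. By the Kodaira embedding theorem for orbifolds \cite{Bai57}, a multiple of $K_V$ descends to an ample line bundle on $V/\Gamma$. Its pull-back under $X\to V/\Gamma$ is the same multiple of $K_\F$. So $K_\F$ is semi-ample.

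{\bf Case (2):} $\dim D>0$. Suppose that $s$ is a non-zero section of $kK_\F$, with $k>0$. The metric on $K_\F$ induced by $\eta'$ is flat along $\G$. So $|s|^2$ is psh along $\G$, hence basic. By continuity it is constant on the closures of the leaves of $\G$. The induced function on $V$ is therefore constant on each slice $\{\mathrm{pt}\}\times D$. But where $s\neq0$, the form $\ddc\log|s|^2=k\Ric(\eta')$ is negative definite on $V$. This is a contradiction, so $\kappa(K_\F)=-\infty$.
\end{proof}

\begin{remark}
The proof uses only that $V$ is the universal cover of a leaf of $\F$. The uniqueness of the complement of $T_\F$, mentioned in passing above, is not proved here and is not needed.
\end{remark}

\end{document}
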